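\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Convexity and noise-enhanced trapping in chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that noise lengthens the lifetime of trajectories in a class of nonlinear, fully chaotic scattering systems. A sum-of-squares identity shows that, under a cone condition and a local inequality on the force, the weight of every trapped trajectory is a log-convex function of each random kick. In the conservative H\'enon map with $k\ge5.9$, which includes the previously simulated case $k=6$, the escape rate decreases strictly with the noise intensity up to an explicit threshold. This holds for every bounded symmetric noise, whether or not all trajectories share the same realization. For large $k$ and uniform noise the threshold is asymptotically optimal, and we obtain the whole nonmonotonic response. For strongly kicked maps with any number of degrees of freedom, a local quantity decides the sign of the effect.
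\end{abstract}

\maketitle

Random perturbations open new routes out of a trapping region, so one expects them to accelerate escape. Nonlinear systems do not always behave this way. Noise can prolong the chaotic transients that follow a crisis~\cite{franaszek}, an effect that has been analyzed in one-dimensional maps~\cite{reimann,faisst}.

In chaotic scattering the transients are governed by a chaotic saddle, and their lifetime $\tau$ sets the rate of processes such as chemical reactions and the washout of tracers in open flows~\cite{lai}. Altmann and Endler~\cite{AE} found numerically that noise increases $\tau$ in a leaky baker map and in the H\'enon map with $k=6$. They compared the noiseless lifetime with an estimate $\tau^*$ based on the area of the exit set, and proposed that with open boundaries $\tau^*>\tau$ is necessary, but not sufficient, for the enhancement. Later studies found the effect in billiards~\cite{billiards}, random maps~\cite{bodai} and Hamiltonian flows~\cite{nieto}, and found the opposite effect for small leaks around periodic orbits~\cite{ohshika}. To our knowledge, no sufficient condition has been proved for nonlinear Hamiltonian saddles, and the effect in the H\'enon map still rests on simulations.

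In this Letter we give such a condition, and we prove that under it the escape rate decreases monotonically over a finite range of noise intensities. We first derive the condition for kicked area-preserving maps. We then treat strong kicks in any dimension, where we also identify forces for which noise shortens the lifetime. Finally, we verify the condition analytically for the H\'enon map with $k\ge5.9$ and locate the optimal noise intensity for large $k$.

To see where convexity enters, consider the area-preserving map $(x_{t-1},x_t)\mapsto(x_t,x_{t+1})$ given by
\begin{equation}\label{map}
x_{t+1}+x_{t-1}+f(x_t)=\eta_t,\qquad \eta_t=\xi\delta_t .
\end{equation}
The force $f$ is smooth. The $\delta_t\in[-1,1]$ are independent and identically distributed, symmetric, and have variance $\sigma^2>0$. The H\'enon map is the case $f(x)=x^2-k$. For given kicks $\eta$, let $P(n|\eta)$ be the fraction of points $(x_0,x_1)\in[-L,L]^2$ with $|x_t|\le L$ up to $t=n+1$. The escape rates are
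\begin{equation*}
\gamma=\frac1\tau=-\lim_{n\to\infty}\frac{\ln\langle P\rangle}{n},\qquad
\hat\gamma=-\lim_{n\to\infty}\frac{\langle\ln P\rangle}{n},
\end{equation*}
where $\langle\cdot\rangle$ averages over the noise. The first applies when each trajectory has its own noise, and the second when all share one realization (a random map)~\cite{bodai}. We do not need the limits to exist, as $\lim$ may be read as $\limsup$ throughout.

Take the H\'enon map with $k-\xi>2L$ and $L^2\ge k+\xi+2L$. Using $x_2$ instead of $x_1$ as integration variable gives
\begin{equation*}
P(1|\eta)=\frac1{4L^2}\int_{[-L,L]^2}\frac{dx_0\,dx_2}{\sqrt{k+\eta_1-x_0-x_2}} .
\end{equation*}
This is strictly convex in $\eta_1$, so by Jensen's inequality noise raises the one-step survival probability. For long trajectories, however, each kick displaces all the points between two given ends. We must show that convexity survives this memory.

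The argument has two parts. The first turns convexity into a bound on escape. Consider segments $x_0,\dots,x_{n+1}$ that solve Eq.~(\ref{map}), and let $H$ be the $n\times n$ tridiagonal matrix with diagonal entries $f'(x_t)$ and off-diagonal entries $1$. Since $|\partial x_{n+1}/\partial x_1|=|\det H|$ (compare Ref.~\cite{mackay}), a family of segments with ends in a fixed set occupies the area
\begin{equation}\label{Z}
Z(\eta)=\int dx_0\,dx_{n+1}\sum W,\qquad W=\frac1{|\det H|},
\end{equation}
where the sum runs over the segments with the given ends. We call a family of positive area \emph{persistent} on the cube $|\eta_t|\le\xi_1$ if its segments are uniformly bounded, have $\det H\neq0$, and cannot enter or leave the family as $\eta$ varies at fixed ends. By the implicit function theorem the segments with given ends then form a finite covering of the cube. The cube is simply connected, so they split into smooth branches.

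Write $\partial_j=\partial/\partial\eta_j$, at fixed ends. \emph{If $\partial_j^2\ln W\ge c\ge0$ for all $j$ and all branches, then for $0\le\xi<\xi'\le\xi_1$}
\begin{equation}\label{gain}
\left.\begin{aligned}
\ln\langle Z\rangle_{\xi'}-\ln\langle Z\rangle_\xi\\
\langle\ln Z\rangle_{\xi'}-\langle\ln Z\rangle_\xi
\end{aligned}\right\}\ge\frac{nc\sigma^2}{2}(\xi'^2-\xi^2).
\end{equation}
Indeed, sums and integrals of log-convex functions are log-convex by H\"older's inequality. Thus $Ze^{-c\eta_j^2/2}$ is log-convex, and hence convex, in $\eta_j$. Raise the intensity from $\xi$ to $\xi'$ one kick at a time. Let $h(\eta_j)$ be the even part of $Z$ averaged over the other kicks. Then $he^{-c\eta_j^2/2}$ is even and convex, so it is nondecreasing in $|\eta_j|$. This gives
\begin{equation*}
h(\xi'\delta)\ge e^{\epsilon\delta^2}h(\xi\delta),\qquad \epsilon=c(\xi'^2-\xi^2)/2 .
\end{equation*}
Both factors on the right are nondecreasing in $|\delta|$, so their covariance is nonnegative. Hence
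\begin{equation*}
\langle h(\xi'\delta)\rangle\ge\langle e^{\epsilon\delta^2}\rangle\langle h(\xi\delta)\rangle\ge e^{\epsilon\sigma^2}\langle h(\xi\delta)\rangle .
\end{equation*}
Likewise, the even part of $\ln Z-c\eta_j^2/2$ is nondecreasing in $|\eta_j|$, so $\langle\ln Z\rangle$ gains at least $\epsilon\sigma^2$. Adding the $n$ gains proves Eq.~(\ref{gain}).

The second part establishes the convexity. Let $G=H^{-1}$, $f''_t=f''(x_t)$ and $f'''_t=f'''(x_t)$. Differentiating Eq.~(\ref{map}) gives $\partial_jx_t=G_{tj}$, and therefore $\partial_jG_{tu}=-\sum_sG_{ts}f''_sG_{sj}G_{su}$. It follows that
\begin{align}
\partial_j\ln W&=-\sum_ta_t,\qquad a_t=f''_tG_{tt}G_{tj},\label{d1}\\
\partial_j^2\ln W&=\sum_{s,t}f''_sf''_t\big(G_{st}^2G_{sj}G_{tj}+G_{tt}G_{ts}G_{sj}^2\big)\nonumber\\
&\quad-\sum_tf'''_tG_{tt}G_{tj}^2 .\label{d2}
\end{align}
The individual terms have no definite sign. To regroup them, let $D_{s,t}$ be the determinant of the block of $H$ with indices from $s$ to $t$, equal to $1$ for an empty block. Cramer's rule gives
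\begin{equation}\label{cramer}
G_{st}=(-1)^{t-s}D_{1,s-1}D_{t+1,n}/D_{1,n},\qquad s\le t .
\end{equation}
Assume that all $G_{tt}\ne0$. Then no entry of $G$ vanishes, and $G_{su}G_{tt}=G_{st}G_{tu}$ whenever $t$ lies between $s$ and $u$. Consequently
\begin{equation*}
r_{st}\equiv\frac{G_{st}^2}{G_{ss}G_{tt}}=r_sr_{s+1}\cdots r_{t-1},\qquad s\le t,
\end{equation*}
where $r_t\equiv r_{t,t+1}$. Geometrically, $r_t$ is the slope of the finite-time stable direction in the plane $(x_t,x_{t+1})$ divided by the slope of the unstable one.

The first term of the double sum in Eq.~(\ref{d2}) equals $r_{st}a_sa_t$. The second equals
\begin{equation*}
a_sa_t\,\frac{G_{ts}G_{sj}}{G_{tj}G_{ss}}=a_sa_t\,r_{sm},
\end{equation*}
where $m$ is the median of $s,t,j$. This follows from the product rule for $G$ in each of the cases $m=s$, $m=t$ and $m=j$. The same three cases give
\begin{equation*}
r_{sm}+r_{tm}=r_{s\vee j,\,t\vee j}+r_{s\wedge j,\,t\wedge j},
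\end{equation*}
with $\vee$ for maximum and $\wedge$ for minimum.

Now impose the cone condition $|r_t|\le\rho<1$. Then $r_{st}$ is the covariance of the auxiliary chain $\zeta_{t+1}=r_t\zeta_t+(1-r_t^2)^{1/2}\omega_t$, where $\zeta_1$ and the $\omega_t$ are independent standard Gaussians. Denoting their average by $\mathbb E$ and symmetrizing in $s$ and $t$, we obtain the identity
\begin{align}
\partial_j^2\ln W={}&\mathbb E\Big(\sum_ta_t\zeta_t\Big)^2+\frac12\mathbb E\Big(\sum_ta_t\zeta_{t\vee j}\Big)^2\nonumber\\
&+\frac12\mathbb E\Big(\sum_ta_t\zeta_{t\wedge j}\Big)^2-\sum_tf'''_tG_{tt}G_{tj}^2 .\label{sos}
\end{align}
The inverse of the matrix $(r_{st})$ is tridiagonal. With $r_0=r_n=0$, its diagonal entries are $(1-r_{t-1}^2)^{-1}+(1-r_t^2)^{-1}-1$ and its off-diagonal entries are $-r_t/(1-r_t^2)$. Its absolute row sums are thus at most $1/\kappa$, where $\kappa=(1-\rho)/(1+\rho)$. The first square in Eq.~(\ref{sos}) is therefore at least $\kappa\sum_ta_t^2$, and
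\begin{equation*}
\partial_j^2\ln W\ge\sum_t\big[\kappa(f''_tG_{tt})^2-f'''_tG_{tt}\big]G_{tj}^2 .
\end{equation*}
Keeping the term $t=j$ gives our criterion. \emph{Equation~(\ref{gain}) holds for any persistent family whose segments satisfy, for all $t$,}
\begin{equation}\label{crit}
\begin{gathered}
G_{tt}\neq0,\qquad |r_t|\le\rho<1,\\
\big[\kappa(f''_tG_{tt})^2-f'''_tG_{tt}\big]G_{tt}^2\ge c>0 .
\end{gathered}
\end{equation}
For a quadratic force $f'''=0$, and the cone condition alone makes $W$ log-convex.

Convexity was used by B\'odai, Altmann and Endler~\cite{bodai} for an affine baker map with a random stretching factor. There the escape at each step is independent of the past, and they left the extension to systems with memory open. Diagrammatic sums like Eq.~(\ref{d2}) are familiar from weak-noise trace formulas~\cite{cvitanovic}, where they are evaluated orbit by orbit to obtain an asymptotic series. The new ingredient is Eq.~(\ref{sos}). It fixes the sign for all trajectories at once, and it applies at finite noise intensity.

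Some condition on the force is unavoidable. This is easiest to see for strong kicks (the anti-integrable limit~\cite{aubry}), where we can allow $N$ degrees of freedom:
\begin{equation*}
x^i_{t+1}+x^i_{t-1}+\sum_lC_{il}x^l_t+Kg(x^i_t)=\xi\delta^i_t .
\end{equation*}
Here $C$ is symmetric with absolute row sums bounded independently of $N$, the $\delta^i_t$ are independent, and survival means that all $|x_t^i|\le L$. Fix $\theta>0$ such that $B=\{x\in[-L,L]:|g(x)|\le\theta\}$ contains a zero of $g$, but contains neither $\pm L$ nor a zero of $g'$. Define
\begin{equation*}
\chi=3g''^2-g'g''' .
\end{equation*}
\emph{For $K$ above a threshold independent of $N$, and for $0<\xi\le\theta K$, noise lowers $\gamma$ if $\chi>0$ on $B$ and raises $\gamma$ if $\chi<0$ on $B$. In both cases the change is at least a constant times $N\sigma^2\xi^2/K^2$.}

To prove this, note that the interior points of a surviving segment satisfy $|g|\le\theta+O(1/K)$. They therefore lie close to $B$, away from $\pm L$ and from the zeros of $g'$. In the maximal row sum norm $H=\mathrm{diag}(Kg')+O(1)$, and a Neumann series gives $G=\mathrm{diag}(1/Kg')+O(K^{-2})$. Segments near a zero of $g$ exist by the contraction principle. The surviving segments thus form a persistent family, and $P=Z/(2L)^{2N}$.

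Equations~(\ref{d1}) and~(\ref{d2}) remain valid with indices that run over times and sites. Each of their sums is bounded by the product of the norms of its factors $G$. Replacing $G$ by its leading part therefore gives
\begin{equation*}
\frac{\partial_j^2W}{W}=\frac1{K^2}\left[\frac{\chi(x_j)}{g'(x_j)^4}+O(1/K)\right],
\end{equation*}
uniformly in $n$ and $N$. So the even function $h$ defined above obeys $h''\ge b^2h$ if $\chi>0$ and $h''\le-b^2h$ if $\chi<0$, with $b$ proportional to $1/K$. Sturm comparison gives $h(\eta)\ge h(0)\cosh b\eta$ in the first case and $0<h(\eta)\le h(0)\cos b\eta$ in the second. Averaging over the $nN$ kicks one at a time proves the statement.

The inequality $\chi>0$ is weaker than a negative Schwarzian derivative. It holds wherever $g'\neq0$ for every polynomial of degree at least two whose zeros are all real, because then $(\ln|g'|)''<0$. This includes lattices of coupled H\'enon maps, for which rescaling gives $g=x^2-1$ and $K=\sqrt k$. In contrast, take $L=3\pi/2$ and small $\theta$. The forces $\sin x$ and $\sin x+\sin^3x$ have the same zeros and the same slopes there, but $\chi=1$ and $\chi=-5$, respectively. Noise lengthens the lifetime for the first and shortens it for the second.

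We finally turn to the H\'enon map, without assuming strong kicks. Define
\begin{equation*}
S=\sqrt{1+k+\xi},\quad R=S+1,\quad Y=\sqrt{k+\xi+S},
\end{equation*}
and let $\xi_1(k)$ be the value of $\xi$ that solves
\begin{equation}\label{xi1}
k-\xi=2Y+\frac4{9Y^2}.
\end{equation}
Substitution shows that $\xi_1>0$ for $k\ge5.9$, that $\xi_1(6)>0.048$, and that $\xi_1=k-O(\sqrt k)$ for large $k$.

The rates $\gamma$ and $\hat\gamma$ are the same for all $L>R$. Indeed, if $|x_t|\le M$ on a time interval, then $|x_t|\le(k+\xi+2M)^{1/2}$ in its interior. Iterating this bound drives $M$ to $R$, so changing $L$ is compensated by discarding a fixed number of steps at each end.

Our main result is the following. \emph{For $k\ge5.9$ and $0\le\xi<\xi'<\xi_1(k)$,}
\begin{equation}\label{main}
\gamma(\xi)-\gamma(\xi')\ge\frac{\sigma^2(\xi'^2-\xi^2)}{2200\,R^4},
\end{equation}
\emph{with $R$ evaluated at $\xi_1$. The same inequality holds for $\hat\gamma$.}

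In the proof $S,R,Y$ are evaluated at $\xi_1$, and $L=R$. Thus $S>2.6$, $Y>2.9$ and $Y>S$. We write $k_t=k+\eta_t$, which lies between $k_\pm=k\pm\xi_1$. Note that $k_+=R^2-2R=(S-1)^2+2(S-1)$.

(i) \emph{Choice of the family.} Call an end of a segment \emph{good} if it lies in $[-S,S-1]$, or if it lies in $[-R,-S)$ and its neighbor in the segment is negative. A segment with two good ends has all $|x_t|\le R$. Otherwise the maximum $M>R$ of $|x_t|$ would be attained in the interior and would obey $M^2\le k_++2M$, which is impossible~\cite{devaney}.

Conversely, take a surviving trajectory. Among three consecutive points at least one has $x_t\le S-1$, since otherwise Eq.~(\ref{map}) at the middle point would give a value of $k_t$ above $k_+$. If this $x_t$ is not a good right end, then $x_t<-S$ and $x_{t-1}\ge0$. In that case $x_{t+1}<k_+-S^2<0$, so $x_{t+1}$ is a good right end. Any four consecutive times therefore contain a good right end and, by symmetry, a good left end.

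Let $A(s,t)$ be the area of the trajectories that stay in $[-R,R]$ from time $s$ to time $t$. Let $\tilde Z$ be the sum of the sixteen areas~(\ref{Z}) of segments with good ends that start at a time in $\{0,\dots,3\}$ and finish at a time in $\{n-2,\dots,n+1\}$. Area preservation gives, for every $\eta$,
\begin{equation}\label{sandwich}
A(0,n+1)\le\tilde Z\le16\,A(3,n-2).
\end{equation}
Hence $\tilde Z$ decays with the rates $\gamma$ and $\hat\gamma$. It remains to verify Eq.~(\ref{crit}) for segments $x_0,\dots,x_{n+1}$ with good ends.

(ii) \emph{Points near the fold.} Let $x_t$ be an interior point with $|x_t|\le1.1$. We claim that
\begin{equation}\label{upper}
x_{t\pm1}\le\sqrt{Y^2-x_t}\le Y-\frac{x_t}{2Y}.
\end{equation}
If $x_{t+1}\le S$, this follows from $Y^2-S^2=S-1>1.1$. If $x_{t+1}>S$, then $t+1$ is interior and $x_{t+2}\ge-S$. To see the latter, either $x_{t+2}$ is a good end with a positive neighbor, or it is interior and $x_{t+2}^2\le k_+-S+R=S^2$. Hence $x_{t+1}^2\le k_++S-x_t$, as claimed. The argument for $x_{t-1}$ is the same.

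Put $z=Yx_t$. Since $x_{t-1}+x_{t+1}\ge k_--x_t^2$, Eqs.~(\ref{xi1}) and~(\ref{upper}) give
\begin{equation}\label{lower}
x_{t\pm1}\ge Y+\frac{4/9+z/2-z^2}{Y^2}.
\end{equation}
The two bounds are compatible only if $z^2-z\ge4/9$, that is, if $z\le-1/3$ or $z\ge4/3$. In particular $|x_t|\ge1/(3Y)$. Equation~(\ref{lower}) also gives $|x_t|x_{t\pm1}\ge\phi(|z|)$, where
\begin{equation*}
\phi(p)=p\left[1+\frac{4/9-p/2-p^2}{Y^3}\right].
\end{equation*}
This function is concave for $p\ge0$, and
\begin{equation*}
\phi(\tfrac13)>\tfrac13,\quad \phi(\tfrac43)=\tfrac43\big(1-\tfrac2{Y^3}\big)>\tfrac98,\quad \phi(1.1Y)>1.6 .
\end{equation*}
So $|x_t|x_{t\pm1}\ge9/8$ when $|z|\ge4/3$.

In the remaining case, $-4/3<z\le-1/3$, we have $|x_t|x_{t\pm1}\ge1/3$. Moreover $x_{t\pm1}\ge Y-2/Y^2>S-1$, so both neighbors are interior, and
\begin{equation*}
x_{t\pm2}\le k_+-\Big(Y-\frac2{Y^2}\Big)^2+\frac4{3Y}<\frac{16}{3Y}-S<0 .
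\end{equation*}
The signs of $x_{t-2},\dots,x_{t+2}$ thus alternate.

(iii) \emph{The cone condition.} Let $e_t=1/(4x_tx_{t+1})$ for $1\le t<n$, and $e_0=e_n=0$. By step (ii), and because $1.1^2>9/8$, each $t$ falls under one of two cases:
\begin{align*}
&\text{(a)}\quad |e_t|\le2/9,\\
&\text{(b)}\quad {-3/4}\le e_t<0\ \text{ and }\ e_{t\pm1}\le0 .
\end{align*}
Define $U_t=2x_tD_{t+1,n}/D_{t,n}$ and $V_t=2x_tD_{1,t-1}/D_{1,t}$. Expanding the determinants gives $U_n=V_1=1$ and
\begin{equation*}
U_t=\frac1{1-e_tU_{t+1}},\qquad V_{t+1}=\frac1{1-e_tV_t}.
\end{equation*}
Since $e_t\le2/9$, induction shows that $0<U_t,V_t\le3/2$ and that none of these determinants vanishes. This is the usual Worpitzky bound for continued fractions~\cite{wall}. In case (b) we have the better bounds $V_t\le1$ and $U_{t+1}\le1$, because $e_{t\pm1}\le0$. From Eq.~(\ref{cramer}),
\begin{gather*}
r_t=e_tV_tU_{t+1},\\
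1/G_{tt}=2x_t(1-e_tU_{t+1}-e_{t-1}V_{t-1}).
\end{gather*}
Thus $|r_t|\le1/2$ in case (a) and $|r_t|\le3/4$ in case (b). In both cases $|e_tU_{t+1}|$ and $|e_tV_t|$ are at most $3/4$, so $|G_{tt}|\ge1/(5R)$. Equation~(\ref{crit}) therefore holds with $\rho=3/4$, $\kappa=1/7$ and
\begin{equation*}
c=\frac{4}{7(5R)^4}>\frac1{1100R^4}.
\end{equation*}

(iv) \emph{Conclusion.} Segments with good ends are bounded and have $\det H\ne0$. Their interior points stay away from zero, so the sign conditions at the ends do not change with $\eta$. The family has positive area because at $\eta=0$ it contains a neighborhood of the fixed point $\sqrt{1+k}-1\in(-S,S-1)$. It is therefore persistent. The proof of Eq.~(\ref{gain}) now applies to $\tilde Z$, with the above $c$ for the $n-6$ kicks common to all sixteen terms and with $c=0$ for the others. Dividing by $n$ and using Eq.~(\ref{sandwich}) proves Eq.~(\ref{main}).

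Weak unbounded noise also enhances trapping. Let $\delta$ be any symmetric variable of finite variance, for example a Gaussian, and fix $L\ge R$. The event $|\eta_t|\le\xi_1/2$ has probability $1-o(\xi^2)$ per step. Conditioned on it, the noise is symmetric with variance $\sigma^2\xi^2[1+o(1)]$. Counting only such realizations gives
\begin{equation*}
\gamma(\xi)\le\gamma(0)-\frac{\sigma^2\xi^2}{2200R^4}+o(\xi^2).
\end{equation*}

For large $k$ the range $\xi<\xi_1$ is asymptotically optimal. Take $\delta$ uniform in $[-1,1]$, as in Ref.~\cite{AE}, with $\xi=\theta k$ and $L=2+\sqrt{1+k+\xi}$. Then $4L^2(2\xi)^n\langle P\rangle$ is the volume of the points of $[-L,L]^{n+2}$ that satisfy $|x_{t+1}+x_{t-1}+x_t^2-k|\le\xi$ for $1\le t\le n$. Since $|x_{t+1}+x_{t-1}|\le2L$,
\begin{equation*}
\ell(\xi-2L)\le2\xi e^{-\gamma}\le\ell(\xi+2L),
\end{equation*}
where $\ell(w)$ is the length of $\{x:|x^2-k|\le w\}$.

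At $\xi=0$, each choice of signs makes $x_t\mapsto\pm(k-x_{t-1}-x_{t+1})^{1/2}$ a contraction of $[-L,L]^n$. There are thus $2^n$ segments with given ends. Each has $|\det H|=\prod_t|2x_t|/U_t=[2\sqrt k(1+o(1))]^n$, so $\sqrt k\,e^{-\gamma(0)}\to1$. Combining the two estimates gives
\begin{equation}\label{curve}
\lim_{k\to\infty}e^{\gamma(0)-\gamma(\theta k)}=\frac{\sqrt{1+\theta}-\sqrt{\max(1-\theta,0)}}{\theta},
\end{equation}
uniformly for $\theta$ bounded away from zero. The right side rises from $1$ to $\sqrt2$ at $\theta=1$ and then decreases, crossing $1$ at $\theta=(1+\sqrt5)/2$. Together with Eq.~(\ref{main}), this places the longest lifetimes at $\xi=k[1+o(1)]$, which is asymptotically equal to $\xi_1$.

In summary, we have traced noise-enhanced trapping in kicked chaotic systems to the convexity of trajectory weights, and obtained the sufficient condition~(\ref{crit}). It proves the enhancement that Ref.~\cite{AE} observed in the H\'enon map at $k=6$, and extends it to all $k\ge5.9$, to all bounded symmetric noises, and to random maps. For strong kicks the sign of the effect is set by $\chi$ in any dimension.

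Several questions remain. The H\'enon horseshoe is complete down to $k\approx5.7$~\cite{sterling}, and our proof does not cover the interval between this value and $5.9$. We have not located the maximum of $\tau$ at $k=6$, and the constant in Eq.~(\ref{main}) is not optimized. We have also considered only noise in the force, and have not treated mixed phase spaces.

The convexity holds trajectory by trajectory, so Eq.~(\ref{gain}) also applies with $W$ replaced by $W^\beta$ and $c$ by $\beta c$, for any $\beta>0$. Such sums determine fractal dimensions in the thermodynamic formalism. This suggests a route to proving that noise increases the dimension of random saddles, whose nonmonotonic response was observed numerically in Ref.~\cite{bodai}.

\end{document}
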